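\documentclass[nofootinbib,prd]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\DeclareMathOperator{\agm}{agm}
\begin{document}
\title{Modified Dispersion Relations: Black-Hole Entropy with no Brick Wall
and no WKB Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modified Dispersion Relations (MDRs) have been proposed as a cure for the
horizon divergence of black hole entropy. If the energy grows like the power
$z$ of the momentum, the WKB approximation still requires a brick wall unless
$z>3$. We count the modes exactly, with no wall, and find that every $z>1$
suffices. For an arbitrary bounded rainbow function $h$ of the local energy we
determine the temperature below which the entropy is finite and above which it
diverges. At the Hawking temperature the threshold is only logarithmic,
$h(x)\sim\pi^{2}/\ln^{2}x$. In the finite range we prove an area law whose
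coefficient does not depend on the geometry. For the local field theory with a
quartic MDR we obtain the near-horizon spectrum in closed form: it is equally
spaced, and the spacing is an arithmetic-geometric mean. We finally determine
which monotone MDRs make both the entropy and the Zero Point Energy (ZPE) finite.
\end{abstract}
\maketitle

\section{Introduction}

A field outside a black hole has infinitely many modes below any given energy,
because of the unbounded blueshift at the horizon. 't Hooft made its thermal
entropy finite by stopping the field at a \textquotedblleft\textit{brick
wall}\textquotedblright\ \cite{tHooft}. The divergence which appears when the
wall is removed can be absorbed in Newton's constant \cite{SU} or damped by a
deformed phase space measure \cite{Li}. Another possibility is to change the
relation between the energy $\epsilon$ and the momentum $p$ near the Planck
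energy $E_{P}$ \cite{GAC}. For a massless particle such a \textit{Modified
Dispersion Relation} (MDR) is $\epsilon^{2}g_{1}^{2}=p^{2}g_{2}^{2}$, or
\begin{equation}
p^{2}=P^{2}(\epsilon),\qquad P(\epsilon)=\epsilon\,h(\epsilon/E_{P}),\qquad
h=g_{1}/g_{2},\qquad h(0)=1. \label{mdr}
\end{equation}
In a static, spherically symmetric spacetime it is described by the
\textit{rainbow metric} \cite{MagSmo}
\begin{equation}
ds^{2}=-\frac{N^{2}dt^{2}}{g_{1}^{2}}+\frac{1}{g_{2}^{2}}\left[\frac{dr^{2}}
{1-b(r)/r}+r^{2}d\Omega^{2}\right],\qquad N^{2}=e^{-2A(r)}\left(1-\frac{b(r)}
{r}\right), \label{line}
\end{equation}
with a horizon at $r_{w}=b(r_{w})$, of area $A_{r_{w}}$, surface gravity
$\kappa_{w}$ and Hawking temperature $T_{H}=\kappa_{w}/2\pi$.

Garattini \cite{Gar,GarPLB} computed the entropy in this metric with
$h(x)=e^{-x}$, evaluated at the conserved energy $E$. The result is finite, but
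it uses the WKB approximation and a wall whose position is a postulated function
of $E$. The area law then requires the condition $e^{2A(r_{w})}/[1-b^{\prime
}(r_{w})]=9\pi/2$ on the geometry. A different rainbow function is used in
Refs.~\cite{Gar,GM} to obtain a finite graviton Zero Point Energy (ZPE) from the
Wheeler-DeWitt (WDW) equation.

Other authors let the MDR act on the locally measured energy and momentum. Chang,
Chu and Lin \cite{CCL} modified the radial momentum alone and found a finite WKB
entropy, but no area law. Jacobson and Parentani \cite{JP} considered a cutoff in
a freely falling frame. The work closest to ours is that of Eune and Kim
\cite{EK}, who used the energy $\epsilon=E/N$ of a static observer. The WKB
number of modes is then
\begin{equation}
\tilde{g}_{\mathrm{WKB}}(E)=\frac{2}{3\pi}\int\left\vert P(E/N)\right\vert
^{3}\frac{r^{2}dr}{\sqrt{1-b(r)/r}}, \label{wkb}
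\end{equation}
which converges at the horizon if and only if $\int^{\infty}x|h(x)|^{3}
dx<\infty$. For $\epsilon\propto p^{z}$ they concluded that the wall can be
dropped when $z>3$ and is needed when $z\leq3$. Beyond WKB, the modes of the
undeformed field have been summed numerically, with an ordinary wall \cite{LOY}
and recently with a wall placed where $E/N$ becomes Planckian \cite{GKP}.

In this paper we keep the local energy $E/N$, remove the wall and count the modes
exactly. It turns out that Eq.~(\ref{wkb}) gives the wrong criterion. In
section~\ref{s2} we associate with $h$ a number $\tau\in[0,\infty]$, defined in
Eq.~(\ref{tau}), and prove that
\begin{equation}
S<\infty\quad\text{for}\quad T<\frac{\pi}{\tau}T_{H},\qquad S=\infty
\quad\text{for}\quad T>\frac{\pi}{\tau}T_{H}. \label{main}
\end{equation}
One has $\tau=0$ for every $z>1$, and $\tau=\gamma/\pi$ for $h(x)\sim\gamma
/\ln^{2}x$. In the finite range we prove an area law with a coefficient
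depending only on $h$ and $T/T_{H}$. In section~\ref{s3} we show that the effect
also occurs in a local field theory with $z=2$, whose near-horizon spectrum we
find exactly. Section~\ref{s4} deals with the ZPE. That an operator which
degenerates at a boundary can have a discrete spectrum although its phase space
volume is infinite is known in spectral theory, as is the reduction of its
eigenvalue count to a one-dimensional problem \cite{VS,CDHT}. Those works treat
power laws, and they do not contain the threshold (\ref{main}). Our fields are
free and the background is fixed. We set $\hbar=c=k_{B}=1$.

\section{Black Hole Entropy with Local MDRs}
\label{s2}

We put a mirror at $r=R$ and take $A$ and $b$ smooth on $[r_{w},R]$, with
$b^{\prime}(r_{w})<1$ and $b(r)<r$ for $r>r_{w}$. Let $\rho\in[0,L]$ be the
proper distance from the horizon in the undeformed metric, and let a dot denote
$d/d\rho$. Then $r$ is a smooth even function of $\rho$ and $N$ is a smooth odd
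one, with $\dot{N}(0)=\kappa_{w}$. For a scalar mode $\phi=e^{-iEt}Y_{lm}
\psi(\rho)/r$, the MDR (\ref{mdr}) gives
\begin{equation}
-\frac{1}{N}\frac{d}{d\rho}\left(N\dot{\psi}\right)+U_{l}\,\psi=P^{2}
(E/N)\,\psi, \label{rad}
\end{equation}
where
\begin{equation}
U_{l}=\frac{l(l+1)}{r^{2}}+\frac{1}{Nr}\frac{d}{d\rho}\left(N\dot{r}\right).
\label{Us}
\end{equation}
When $g_{1}g_{2}=1$ this is exactly the Klein-Gordon equation in the metric
(\ref{line}). In general we take Eq.~(\ref{rad}) as the definition of the model.
It is the equation of Ref.~\cite{Gar} with the argument $E$ of $h$ replaced by
$E/N$. Without this replacement no rainbow function can remove the wall: the
solutions would behave like $\sin[(Eh/\kappa_{w})\ln\rho+\mathrm{const}]$ and
have infinitely many nodes whenever $h\neq0$.

We assume that $h$ is continuous and bounded. About the background we use only
that the $U_{l}$, $l\geq l_{0}$, are continuous and that on $[0,L]$
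\begin{equation}
\dot{N}>0,\qquad U_{l}>0,\qquad U_{l}/l^{2}\rightarrow1/r^{2}\quad
\text{uniformly as }l\rightarrow\infty. \label{hyp}
\end{equation}
For the scalar this holds on Schwarzschild and nonextreme Reissner-Nordstr\"{o}m
for every $R$, and on any of our backgrounds if $R/r_{w}$ is not too large. On
Schwarzschild it also holds for the graviton potentials of Regge-Wheeler and
Zerilli \cite{RWZ}, with $l_{0}=2$ and $d=(l-1)(l+2)$,
\begin{equation}
U_{l}^{\mathrm{RW}}=\frac{l(l+1)}{r^{2}}-\frac{3r_{w}}{r^{3}},\qquad
U_{l}^{\mathrm{Z}}=\frac{d^{2}(d+2)r^{3}+3d^{2}r_{w}r^{2}+9dr_{w}^{2}
r+9r_{w}^{3}}{r^{3}(d\,r+3r_{w})^{2}}. \label{Ug}
\end{equation}

Let $n_{l}(E)$ be the exact number of nodes in $(0,L)$ of a solution of
Eq.~(\ref{rad}) which vanishes at the mirror. No condition is imposed at the
horizon. The number of modes and the free energy at inverse temperature $\beta$
are
\begin{equation}
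\tilde{g}(E)=\sum_{l\geq l_{0}}(2l+1)\,n_{l}(E),\qquad F=-\int_{0}^{\infty}
\frac{\tilde{g}(E)\,dE}{e^{\beta E}-1}.
\end{equation}
With $\nu=E/\kappa_{w}$ and $\theta=\beta\kappa_{w}=2\pi T_{H}/T$, the entropy
$\beta^{2}\partial F/\partial\beta$ is
\begin{equation}
S=\int_{0}^{\infty}\tilde{g}(\kappa_{w}\nu)\,\frac{\theta^{2}\nu\,d\nu}
{4\sinh^{2}(\theta\nu/2)}\in[0,\infty]. \label{S}
\end{equation}
A wall at $\rho_{0}$ would retain only the nodes in $(\rho_{0},L)$. By monotone
convergence, $S$ is therefore the limit of the exact brick wall entropy as
$\rho_{0}\rightarrow0$. If $P$ is nondecreasing, so is $\tilde{g}$, and its jumps
are the normal frequencies $E_{j}$. A finite $S$ then equals $\sum_{j}
\sigma(\beta E_{j})$, where
\begin{equation}
\sigma(x)=\frac{x}{e^{x}-1}-\ln\left(1-e^{-x}\right).
\end{equation}
If $P$ is not monotone, as for $h=e^{-x}$, some frequencies are counted with a
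negative sign, as in Ref.~\cite{Gar}. Our estimates of Eq.~(\ref{S}) cover both
cases.

We call \textit{index} of a quadratic form the largest dimension of a space of
test functions (smooth, with compact support) on which it is negative definite.
By Sturm's oscillation theorem, $n_{l}(E)$ is the index of
\begin{equation}
Q_{l}=\frac{1}{\kappa_{w}}\int_{0}^{L}N\left[\dot{\psi}^{2}+U_{l}\psi^{2}
-P^{2}(E/N)\psi^{2}\right]d\rho. \label{Qrho}
\end{equation}
From now on lengths are measured in units of $r_{w}$. We keep the shape of the
geometry and $R/r_{w}$ fixed, and the size of the black hole enters through
\begin{equation}
\lambda=\frac{1}{r_{w}E_{P}}\leq1,\qquad k_{l}=\lambda(l+1).
\end{equation}
The letters $c$ and $C$ denote positive constants independent of $\lambda$, $l$
and $\nu$. Since $\dot{N}>0$, we can use the logarithm of the local energy as a
coordinate. We define
\begin{equation}
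y=\ln\frac{E}{NE_{P}},\qquad w(y)=h^{2}(e^{y}),\qquad J=\frac{\dot{N}}
{\kappa_{w}},
\end{equation}
so that $N=\lambda\kappa_{w}\nu e^{-y}$ and the horizon is at $y=+\infty$.
Writing $\psi=u(y)$ and extending $u$ by zero beyond the mirror, we get
\begin{equation}
Q_{l}=\int\left[Ju^{\prime2}+\frac{\nu^{2}}{J}\left(\lambda^{2}U_{l}
\,e^{-2y}-w\right)u^{2}\right]dy. \label{Q}
\end{equation}
By Eq.~(\ref{hyp}), $c\leq J\leq C$ and $ck_{l}^{2}\leq\lambda^{2}U_{l}\leq
Ck_{l}^{2}$. Moreover $J\rightarrow1$ as $N\rightarrow0$.

The strength of the negative term at high local energy is measured by the Hardy
constant $\mu(Y)$. We set
\begin{equation}
\mu^{2}(Y)=\sup\left\{\int_{Y}^{\infty}wv^{2}dy:\ v(Y)=0,\ \int_{Y}^{\infty
}v^{\prime2}dy=1\right\},\qquad\tau=\limsup_{Y\rightarrow\infty}Y\mu(Y).
\label{tau}
\end{equation}
By density and Fatou's lemma, test functions on $(Y,\infty)$ give the same
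supremum. In terms of $H(y)=\int_{y}^{\infty}w$, the weighted Hardy inequality
\cite{Muck} states that
\begin{equation}
\sup_{y>Y}\,(y-Y)H(y)\leq\mu^{2}(Y)\leq4\sup_{y>Y}\,(y-Y)H(y). \label{hardy}
\end{equation}
The function $(y-Y)/y^{3}$ attains its maximum $4/(27Y^{2})$ at $y=3Y/2$. Hence
\begin{equation}
\frac{4}{27}\Gamma\leq\tau^{2}\leq\frac{16}{27}\Gamma,\qquad\Gamma=\limsup
_{y\rightarrow\infty}y^{3}H(y)=\limsup_{x\rightarrow\infty}\,\ln^{3}x\int
_{x}^{\infty}h^{2}(t)\frac{dt}{t}. \label{Gamma}
\end{equation}

\textit{Upper bound.} Suppose that $\tau<\infty$ and fix $\tau_{1}>\tau$. Since
$w$ is bounded, Eqs.~(\ref{hardy}) and (\ref{Gamma}) give
\begin{equation}
H(Y)+\mu(Y)\leq C(1+|Y|)\quad\text{for all real }Y,\qquad\int_{0}^{\infty
}yw\,dy=\int_{0}^{\infty}H\,dy<\infty. \label{aux}
\end{equation}
We first show that modes of large $l$ have no node at all. Split the integral
(\ref{Q}) at $y=Y$, and let $j$ be the infimum of $J$ over the part of the cavity
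where $y\geq Y$. For $\delta>0$ we have $u^{2}\leq(1+\delta)[u-u(Y)]^{2}
+(1+\delta^{-1})u^{2}(Y)$. The region $y>Y$ thus contributes at least
\begin{equation}
\left[j-\frac{(1+\delta)\nu^{2}\mu^{2}(Y)}{j}\right]\int_{Y}^{\infty}
u^{\prime2}dy-C_{\delta}\,\nu^{2}H(Y)\,u^{2}(Y).
\end{equation}
If $k_{l}e^{-Y}$ exceeds a suitable constant, the centrifugal term dominates $w$
for $y<Y$. This region then contributes at least
\begin{equation}
c\int_{-\infty}^{Y}\left(u^{\prime2}+\nu^{2}k_{l}^{2}e^{-2Y}u^{2}\right)dy\geq
c\,\nu k_{l}e^{-Y}\int_{-\infty}^{Y}2uu^{\prime}dy=c\,\nu k_{l}e^{-Y}u^{2}(Y).
\end{equation}
Adding the two, we see that $Q_{l}\geq0$, and so $n_{l}=0$, as soon as
\begin{equation}
(1+\delta)\nu^{2}\mu^{2}(Y)\leq j^{2}\qquad\text{and}\qquad k_{l}\geq
C_{\delta}\,e^{Y}\left[1+\nu H(Y)\right]. \label{cond}
\end{equation}
We now choose $Y$ so that the first condition holds. For small $\nu$ we take
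$Y=\ln\nu$. Then $\nu\mu(Y)$ and $\nu H(Y)$ tend to zero by Eq.~(\ref{aux}),
while $j\geq c$. For large $\nu$ we take $Y=\tau_{1}\nu$. Then $\limsup\nu
\mu(Y)=\tau/\tau_{1}<1$, and $j\rightarrow1$ uniformly in $\lambda$ because
$N\leq\kappa_{w}\nu e^{-\tau_{1}\nu}$ for $y\geq Y$. A small fixed $\delta$
therefore works. On the remaining compact range of $\nu$ we take a large fixed
$Y$, using $\mu(Y)\rightarrow0$. In all three cases the second condition yields
\begin{equation}
n_{l}=0\qquad\text{for}\qquad k_{l}>k_{\ast}(\nu)\equiv C\nu e^{\tau_{1}\nu}.
\label{kstar}
\end{equation}

For the other modes we use Bargmann's bound \cite{Barg}: if $W\geq0$, the index
of $\int_{0}^{\infty}(v^{\prime2}-Wv^{2})dt$ with $v(0)=0$ is at most $\int
_{0}^{\infty}tW\,dt$. The coefficient of $u^{2}$ in Eq.~(\ref{Q}) is nonnegative
for $y<-s$, where $s=\ln_{+}(C/k_{l})$ and $\ln_{+}=\max(\ln,0)$. The single
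constraint $u(-s)=0$ lowers the index by at most one. Hence
\begin{equation}
n_{l}\leq1+C\nu^{2}\int_{-s}^{\infty}(y+s)\,w\,dy\leq1+C\nu^{2}(1+s^{2}).
\end{equation}
For $k_{l}\leq k_{\ast}$ we have $s\leq\ln(k_{\ast}/k_{l})+\ln_{+}(C/k_{\ast})$.
Also $k_{l}\ln^{2}(k_{\ast}/k_{l})\leq k_{\ast}$ and $\nu\ln_{+}(C/k_{\ast})\leq
C$. It follows that
\begin{equation}
\lambda(2l+1)\,n_{l}\leq C(1+\nu^{2})\,k_{\ast}(\nu). \label{dom}
\end{equation}
At most $k_{\ast}/\lambda$ values of $l$ contribute, so for all $\nu>0$
\begin{equation}
\tilde{g}(\kappa_{w}\nu)\leq C\lambda^{-2}\nu^{2}(1+\nu^{2})\,e^{2\tau_{1}\nu}.
\label{upper}
\end{equation}
Since $\tau_{1}>\tau$ is arbitrary, the integral (\ref{S}) converges when
$\theta>2\tau$.

\textit{Lower bound.} Suppose that $\theta<2\tau$, where $\tau$ may be infinite.
Choose $\tau_{1}>\theta/2$ and $\delta>0$ with $(1+\delta)\tau_{1}^{2}<\tau^{2}$.
By Eq.~(\ref{tau}) there is a sequence $Y\rightarrow\infty$, and for each $Y$ a
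test function $v$ on $(Y,\infty)$, such that
\begin{equation}
\int v^{\prime2}dy=1,\qquad\int wv^{2}dy\geq(1+\delta)\frac{\tau_{1}^{2}}{Y^{2}}.
\end{equation}
The Cauchy-Schwarz inequality gives $v^{2}\leq y-Y$, so that $\int e^{-2y}
v^{2}dy\leq e^{-2Y}/4$. Let $Y/\tau_{1}\leq\nu\leq Y/\tau_{1}+1$. On the support
of $v$ we have $N\leq\kappa_{w}\nu e^{-Y}\rightarrow0$. The support therefore
lies in the cavity for large $Y$, with $J=1+o(1)$ on it, and
\begin{equation}
Q_{l}[v]\leq-\delta+o(1)+C\nu^{2}k_{l}^{2}e^{-2Y}.
\end{equation}
Thus $n_{l}\geq1$ whenever $k_{l}\leq ce^{Y}/\nu$, and
\begin{equation}
\tilde{g}(\kappa_{w}\nu)\geq c\,\lambda^{-2}\nu^{-2}e^{2\tau_{1}\nu}
\end{equation}
on a sequence of unit intervals going to infinity. Since $2\tau_{1}>\theta$, the
integral (\ref{S}) diverges.

We have proved Eq.~(\ref{main}): \textit{with no wall, the entropy is finite for
$\beta\kappa_{w}>2\tau$ and infinite for $\beta\kappa_{w}<2\tau$}. We do not
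decide the case of equality. By Eq.~(\ref{Gamma}), \textit{the entropy is finite
at all temperatures if and only if $\Gamma=0$, and at some temperature if and
only if $\Gamma<\infty$}.\footnote{The lower bound does not use the boundedness
of $h$. If $P$ is nondecreasing, then $h(e^{y+t})\geq e^{-t}h(e^{y})$ for
$t\geq0$, so an unbounded $h$ has $H=\infty$ and $S=\infty$. The criterion
therefore covers every continuous monotone MDR.}

In particular $\tau=0$ whenever $h(x)=o(1/\ln^{2}x)$. This includes $h\sim
x^{1/z-1}$ for every $z>1$, and both rainbow functions of Ref.~\cite{Gar}. At the
threshold, $w\sim\gamma^{2}/y^{4}$, we can compute $\tau$. The substitution
$t=1/y$, $v=yf(t)$ gives, for test functions,
\begin{equation}
\int_{Y}^{\infty}v^{\prime2}dy=\int_{0}^{1/Y}f^{\prime2}dt,\qquad\int
_{Y}^{\infty}\frac{v^{2}}{y^{4}}dy=\int_{0}^{1/Y}f^{2}dt.
\end{equation}
The lowest Dirichlet eigenvalue of $(0,1/Y)$ is $\pi^{2}Y^{2}$, and so
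\begin{equation}
h(x)\sim\frac{\gamma}{\ln^{2}x}\quad\Longrightarrow\quad\tau=\frac{\gamma}{\pi}.
\end{equation}
At the Hawking temperature the entropy is finite for $\gamma<\pi^{2}$ and
infinite for $\gamma>\pi^{2}$. Eq.~(\ref{kstar}) also explains why WKB fails for
$1<z\leq3$. It assigns a small fraction of a node to each of infinitely many
partial waves which in fact have none.

\textit{Area law.} To take the limit $\lambda\rightarrow0$ we need the following
stability property of the index. Let $\mathcal{T}[u]$ be a sum of integrals of
$u^{2},u^{\prime2},\ldots$ with positive continuous weights on an interval $I$,
and let $X$ be the completion of the test functions in the norm $\mathcal{T}
^{1/2}$. Let $\mathcal{M}[u]$ be an integral of $u^{2}$ with a nonnegative
weight, compact on $X$. Define $\mathcal{T}_{i}$ and $\mathcal{M}_{i}$ by
multiplying the weights by functions which lie between two fixed positive
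constants and tend pointwise to $1$, and restrict them to intervals $I_{i}$
exhausting $I$. \textit{If $\mathcal{T}-\mathcal{M}$ has no zero mode in $X$,
then $\mathcal{T}_{i}-\mathcal{M}_{i}$ has the same index as $\mathcal{T}
-\mathcal{M}$ for large $i$.}

Indeed, negativity on a fixed finite-dimensional space of test functions persists
for large $i$. Conversely, suppose that along a subsequence $\mathcal{T}
_{i}-\mathcal{M}_{i}$ is negative on spaces of dimension $n$, and choose bases
orthonormal for $\mathcal{M}_{i}$. They are bounded in $X$, so along a further
subsequence they converge weakly. By compactness the limits are orthonormal for
$\mathcal{M}$. By weak lower semicontinuity $\mathcal{T}\leq\mathcal{M}$ on their
span. The compact operator which represents $\mathcal{M}$ on $X$ thus has at
least $n$ eigenvalues $\geq1$. None of them equals $1$, so the index of
$\mathcal{T}-\mathcal{M}$ is at least $n$.

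Assume $\theta>2\tau$. We apply this property on the real line to
\begin{equation}
\mathcal{T}=\int\left(u^{\prime2}+\nu^{2}k^{2}e^{-2y}u^{2}\right)dy,\qquad
\mathcal{M}=\nu^{2}\int wu^{2}dy,\qquad\nu,k>0. \label{model}
\end{equation}
Compactness holds on bounded intervals by Rellich's theorem. The region $y<-Y$
contributes at most $O(e^{-2Y})\mathcal{T}$ to $\mathcal{M}$. Since $u^{2}(Y)\leq
O(Y)\mathcal{T}$, the region $y>Y$ contributes at most $O(\mu^{2}
(Y)+YH(Y))\mathcal{T}$. Both factors vanish as $Y\rightarrow\infty$, so
$\mathcal{M}$ is compact. Let $n_{\infty}(\nu,k)$ be the index of $\mathcal{T}
-\mathcal{M}$. With $x=\nu e^{-y}$ it is the node count of the Rindler equation
\begin{equation}
-\frac{1}{x}\frac{d}{dx}\left(x\frac{du}{dx}\right)+k^{2}u=\frac{\nu^{2}}{x^{2}
}\,h^{2}\!\left(\frac{\nu}{x}\right)u,\qquad0<x<\infty,
\end{equation}
in which the geometry no longer appears. For a given value of $\nu k$, zero modes
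occur for countably many $\nu$. They therefore occur on a null set of the
$(\nu,k)$ plane.

Put $l+1=\lceil k/\lambda\rceil$, with $n_{l}=0$ for $l<l_{0}$. Then
\begin{equation}
\lambda^{2}\tilde{g}(\kappa_{w}\nu)=\int_{0}^{\infty}\lambda(2l+1)\,n_{l}\,dk.
\label{riem}
\end{equation}
When $\lambda\rightarrow0$ at fixed $\nu$, $k$ and $y$, we have $N\rightarrow0$.
Hence $J\rightarrow1$ and $\lambda^{2}U_{l}\rightarrow k^{2}$, while the mirror
recedes to $y=-\infty$. By the stability property, the integrand in
Eq.~(\ref{riem}) tends to $2k\,n_{\infty}(\nu,k)$ almost everywhere.
Eqs.~(\ref{kstar}) and (\ref{dom}), with $\tau<\tau_{1}<\theta/2$, allow us to
use dominated convergence in Eq.~(\ref{S}). Since $A_{r_{w}}E_{P}^{2}
=4\pi/\lambda^{2}$, we conclude that \textit{for $\theta>2\tau$}
\begin{equation}
\lim_{r_{w}E_{P}\rightarrow\infty}\frac{S}{A_{r_{w}}E_{P}^{2}}=s_{h}
(\theta)\equiv\frac{\theta^{2}}{8\pi}\int_{0}^{\infty}\!\!\int_{0}^{\infty}
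\frac{\nu k\,n_{\infty}(\nu,k)}{\sinh^{2}(\theta\nu/2)}\,dk\,d\nu<\infty.
\label{area}
\end{equation}
The coefficient is positive. Indeed $w\rightarrow1$ as $y\rightarrow-\infty$, so
some test function makes $\int(u^{\prime2}-\nu^{2}wu^{2})dy$ negative, and then
$n_{\infty}\geq1$ for small $k$.

The coefficient $s_{h}$ does not depend on $A(r)$, $b(r)$ or $R$, and it is the
same for the scalar and for each graviton polarization. Replacing $h(x)$ by
$h(x/a)$ amounts to rescaling $E_{P}$ and multiplies $s_{h}$ by $a^{2}$. For
$\tau<\pi$, one choice of the MDR scale therefore gives $S\sim A_{r_{w}}/4G$ at
$T=T_{H}$ for all these black holes at once. The factor $1/4$ fixes that scale
and is not a prediction.

\section{An Exactly Solvable MDR}
\label{s3}

Eq.~(\ref{rad}) depends nonlinearly on $E^{2}$, and one may ask whether the
finiteness survives in an ordinary Hamiltonian theory. Consider the action
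\begin{equation}
I=\frac{1}{2}\int dt\,d^{3}x\,N\sqrt{g}\left[\frac{(\partial_{t}\phi)^{2}}
{N^{2}}-(\nabla\phi)^{2}-\frac{(\nabla^{2}\phi)^{2}}{E_{P}^{2}}\right],
\label{action}
\end{equation}
where $g$ and $\nabla$ refer to the undeformed spatial metric. It is local, its
energy is positive, and its MDR is $\epsilon^{2}=p^{2}+p^{4}/E_{P}^{2}$. This is
the superluminal version of the relation of Ref.~\cite{CJ}, here imposed in the
static frame. The WKB count (\ref{wkb}) diverges like $\rho_{0}^{-1/2}$.

We define $n_{l}(E)$ as the index on $(0,L)$ of
\begin{equation}
Q_{l}=\frac{1}{\kappa_{w}}\int_{0}^{L}\left\{N\left[\dot{\psi}^{2}+U_{l}\psi
^{2}+\lambda^{2}\left(\ddot{\psi}-V_{l}\psi\right)^{2}\right]-\frac{E^{2}}{N}
\psi^{2}\right\}d\rho,\qquad V_{l}=\frac{l(l+1)}{r^{2}}+\frac{\ddot{r}}{r},
\end{equation}
with $U_{l}$ given by Eq.~(\ref{Us}) and subject to Eq.~(\ref{hyp}). It is the
number of normal frequencies below $E$, with $\psi=\dot{\psi}=0$ at the mirror,
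in the limit in which the wall is removed. After integration by parts the square
bracket can be replaced by
\begin{equation}
\lambda^{2}\ddot{\psi}^{2}+\left(1+2\lambda^{2}V_{l}\right)\dot{\psi}^{2}
+\left[U_{l}+\lambda^{2}V_{l}^{2}-\frac{\lambda^{2}}{N}\frac{d^{2}(NV_{l})}
{d\rho^{2}}\right]\psi^{2}.
\end{equation}
The function $NV_{l}$ is smooth and odd, so its second derivative is bounded by
$CNU_{l}$. Also $|V_{l}-U_{l}|\leq C$. Up to factors $1+O(\lambda^{2})$, uniform
in $l$ and $\rho$, the last two coefficients are thus $1+2\lambda^{2}U_{l}$ and
$U_{l}(1+\lambda^{2}U_{l})$. We set $\rho=\lambda x$ and compare $Q_{l}$ with
$\mathcal{T}-\nu^{2}\mathcal{M}$, where now
\begin{equation}
\mathcal{T}=\int_{0}^{\infty}x\left[u^{\prime\prime2}+\left(a_{1}^{2}+a_{2}
^{2}\right)u^{\prime2}+a_{1}^{2}a_{2}^{2}u^{2}\right]dx,\qquad\mathcal{M}
=\int_{0}^{\infty}\frac{u^{2}}{x}dx, \label{T4}
\end{equation}
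and $a_{1}=k$, $a_{2}=\sqrt{1+k^{2}}$. For small $\lambda$ and $k=k_{l}$, the
ratios of corresponding weights lie between $c$ and $C$. They tend to $1$ at
fixed $x$ when $\lambda\rightarrow0$ and $k_{l}$ has a positive limit.

We now solve the eigenvalue problem $\mathcal{T}(u,v)=\nu^{2}\mathcal{M}(u,v)$,
$v\in X$, for arbitrary $0<a_{1}\leq a_{2}$. Write $u^{\prime}(x)=u^{\prime
}(1)-\int_{x}^{1}u^{\prime\prime}$, use the Cauchy-Schwarz inequality, and
integrate from $u(0)=0$. For $x\leq1$ this gives
\begin{equation}
u^{\prime2}(x)+\frac{u^{2}(x)}{x^{2}}\leq\mathrm{const}\,(1+|\ln x|)\,\mathcal{T}
[u], \label{near}
\end{equation}
first for test functions and then on $X$. Together with Rellich's theorem and the
weight $x$ in $\mathcal{T}$, this shows that $\mathcal{M}$ is compact. The
spectrum is therefore a sequence $0<\nu_{1}\leq\nu_{2}\leq\cdots$.

Every smooth $v$ with $v(0)=0$ which decays exponentially with its derivatives
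belongs to $X$. To see this, multiply it by $\chi(\ln x/\ln\delta)$, where $\chi$
is smooth, equal to $1$ below $1$ and to $0$ above $2$. The squared norm of the
difference is $O(1/|\ln\delta|)$ as $\delta\rightarrow0$, and the cutoff at
infinity is immediate. We may thus test an eigenfunction $u$ with $v=xe^{-sx}$,
$s>0$. By Eq.~(\ref{near}) there are no boundary terms, and $\mathcal{T}
(u,v)=\int u\,\mathcal{L}v\,dx$, where
\begin{equation}
\mathcal{L}v=(xv^{\prime\prime})^{\prime\prime}-\left(a_{1}^{2}+a_{2}^{2}
\right)(xv^{\prime})^{\prime}+a_{1}^{2}a_{2}^{2}\,xv.
\end{equation}
A direct calculation gives
\begin{equation}
\mathcal{L}e^{-sx}=\left[xD(s)-\tfrac{1}{2}D^{\prime}(s)\right]e^{-sx},\qquad
D(s)=\left(s^{2}-a_{1}^{2}\right)\left(s^{2}-a_{2}^{2}\right).
\end{equation}
Let $\hat{u}(s)$ be the Laplace transform of $u$, which is analytic for $s>0$,
and put $Z=D\hat{u}^{\prime}+\frac{1}{2}D^{\prime}\hat{u}$. Then $\int
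u\,\mathcal{L}e^{-sx}dx=-Z$. Since $v=-\partial_{s}e^{-sx}$, the eigenvalue
equation gives $Z^{\prime}=\nu^{2}\hat{u}$. Hence $Z$ does not vanish
identically, and
\begin{equation}
DZ^{\prime\prime}+\tfrac{1}{2}D^{\prime}Z^{\prime}=\nu^{2}Z.
\end{equation}
Let $a_{1}<a_{2}$. On the interval $a_{1}<s<a_{2}$ we have $D<0$, and in the
variable $t=\int_{a_{1}}^{s}ds/\sqrt{-D}$ the equation becomes $d^{2}
Z/dt^{2}=-\nu^{2}Z$. The derivative $dZ/dt=\sqrt{-D}\,Z^{\prime}$ vanishes at
both ends, because $Z$ is analytic there. With $s^{2}=a_{1}^{2}\cos^{2}
\varphi+a_{2}^{2}\sin^{2}\varphi$, the range of $t$ has length
\begin{equation}
\int_{0}^{\pi/2}\frac{d\varphi}{\sqrt{a_{1}^{2}\cos^{2}\varphi+a_{2}^{2}\sin
^{2}\varphi}}=\frac{\pi}{2\agm(a_{1},a_{2})},
\end{equation}
by Gauss's formula for the arithmetic-geometric mean. Every $\nu_{n}$ is
therefore a positive integer multiple of $2\agm(a_{1},a_{2})$.

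It remains to identify the integers. By the min-max principle $\nu_{n}$ is
continuous in $(a_{1},a_{2})$. The ratio $\nu_{n}/(2\agm(a_{1},a_{2}))$ is then
constant, and we can evaluate it at $a_{1}=a_{2}=a$. There $\mathcal{T}=\int
x(u^{\prime\prime}-a^{2}u)^{2}dx$. The Laguerre functions $u_{n}=xe^{-ax}
L_{n-1}^{(1)}(2ax)$, $n\geq1$, belong to $X$, form an orthogonal basis of
$L^{2}(dx/x)$ and satisfy
\begin{equation}
x\left(-u_{n}^{\prime\prime}+a^{2}u_{n}\right)=2na\,u_{n}.
\end{equation}
Using this equation twice, we find $\mathcal{T}(u_{n},v)=(2na)^{2}\mathcal{M}
(u_{n},v)$ for every test function $v$. Thus $\nu_{n}=2na$ and the constant ratio
is $n$. \textit{The near-horizon frequencies at transverse momentum $kE_{P}$ are
exactly}
\begin{equation}
E_{n}(k)=2n\,\kappa_{w}\agm\left(k,\sqrt{1+k^{2}}\right),\qquad n=1,2,\ldots,
\label{spec}
\end{equation}
\textit{each with multiplicity one}. Equally spaced levels governed by elliptic
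integrals are familiar from the corner transfer matrix treatment of the harmonic
chain \cite{PC}. For $k\ll1$, Eq.~(\ref{spec}) gives $E_{n}\simeq\pi n\kappa
_{w}/\ln(4/k)$, as for a brick wall at a distance of order $1/E_{P}$. For $k\gg1$
it gives $E_{n}\simeq2n\kappa_{w}k$.

We return to the black hole. Since $\agm(k,\sqrt{1+k^{2}})\geq k$, the comparison
with Eq.~(\ref{T4}) gives $n_{l}\leq C\nu/k_{l}$ for small $\lambda$. As $n_{l}$
is an integer, it vanishes for $k_{l}>C\nu$. The integrand of Eq.~(\ref{riem}) is
thus bounded by $C\nu$ and supported in $k\leq C\nu$. The stability property and
dominated convergence apply as before. \textit{For $r_{w}E_{P}$ large enough the
theory (\ref{action}) has finite entropy at every temperature, and}
\begin{equation}
\lim_{r_{w}E_{P}\rightarrow\infty}\frac{S}{A_{r_{w}}E_{P}^{2}}=\frac{1}{2\pi}
\sum_{n=1}^{\infty}\int_{0}^{\infty}\sigma\!\left(2n\theta\agm\left(k,\sqrt
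{1+k^{2}}\right)\right)k\,dk, \label{area4}
\end{equation}
where $\theta=2\pi$ at the Hawking temperature.

A further nonnegative term in the potential energy, such as $(\nabla\nabla^{2}
\phi)^{2}/E_{P}^{4}$, can only lower the index. The entropy is therefore finite
also for the resulting $z=3$ theory. The cutoff found necessary for $z=2$ and
$z=3$ in Ref.~\cite{EK} is thus not needed in these theories. Note that $S$ is
the thermal entropy of the static modes. Without boost invariance it need not
equal the vacuum entanglement entropy, which is known to remain divergent for
such MDRs \cite{NS}.

\section{Zero Point Energy and the WDW Equation}
\label{s4}

We go back to Eq.~(\ref{rad}), with $P$ nondecreasing, and ask whether the MDR
which makes the entropy finite can do the same for the ZPE
\begin{equation}
E_{0}=\frac{1}{2}\sum_{j}E_{j}=\frac{1}{2}\int_{0}^{\infty}\left[\tilde
{g}(\infty)-\tilde{g}(E)\right]dE. \label{zpe}
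\end{equation}
Suppose first that $P$ is unbounded. The form (\ref{Qrho}) is then negative on
any given finite-dimensional space of test functions once $E$ is large, so that
$\tilde{g}(\infty)=\infty$. If the entropy is finite, $\tilde{g}(E)$ is finite
for each $E$, and $E_{0}$ diverges.

Suppose instead that $P\leq P_{\infty}$. Then $h(x)=O(1/x)$ and $\tau=0$.
Moreover
\begin{equation}
Q_{l}\geq c\int_{0}^{L}\rho\left[\dot{\psi}^{2}+\left(c(l+1)^{2}-CP_{\infty}
^{2}\right)\psi^{2}\right]d\rho. \label{bessel}
\end{equation}
Hence $n_{l}=0$ for $l+1>CP_{\infty}$. Comparison with Bessel's equation of order
zero shows that $n_{l}\leq C(1+P_{\infty}L)$ for all $l$ and $E$. There are
finitely many modes, and $E_{0}$ is a finite sum. Therefore \textit{a monotone
MDR makes both the entropy and the ZPE finite if and only if the momentum
$P(\epsilon)$ is bounded}.

The leading term of $E_{0}$ can be computed when $P(\epsilon)=P_{\infty}$ above
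some finite energy $\epsilon_{0}$. Let $\lambda\rightarrow0$ at fixed $E/E_{P}$
and $k_{l}\rightarrow k$, so that $\lambda P(E/N)$ is a fixed bounded function of
$\rho$. The comparison (\ref{bessel}) allows at most $C(1+\delta/\lambda)$ nodes
in $(0,\delta)$. On $[\delta,L]$ the equation is regular. We divide this interval
into short pieces and compare on each of them, by Sturm's theorem, with equations
with constant coefficients. Letting $\lambda$, then the mesh, and then $\delta$
tend to zero, we obtain
\begin{equation}
\lambda n_{l}\rightarrow\frac{1}{\pi}\int_{0}^{L}\left[\lambda^{2}P^{2}
(E/N)-\frac{k^{2}}{r^{2}}\right]_{+}^{1/2}d\rho.
\end{equation}
Here $\lambda n_{l}\leq C$, and $n_{l}=0$ for $k_{l}>C$. We may thus integrate
with the measure $2k\,dk$, which gives $\tilde{g}/\tilde{g}_{\mathrm{WKB}
}\rightarrow1$. So Eq.~(\ref{wkb}) is asymptotically exact at the energies $E\sim
E_{P}$ which dominate the ZPE, whereas the entropy comes from $E\sim\kappa_{w}$.
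The integrand of Eq.~(\ref{zpe}) is at most $C\lambda^{-3}$ and vanishes for
$E>\epsilon_{0}N(L)$. Bounded convergence and the substitution $E=N\epsilon$ give
\begin{equation}
E_{0}=\frac{V_{N}}{12\pi^{2}}\int_{0}^{\epsilon_{0}}\left[P_{\infty}^{3}
-P^{3}(\epsilon)\right]d\epsilon\,\left[1+o(1)\right],\qquad V_{N}=4\pi\int
_{0}^{L}Nr^{2}d\rho. \label{E0}
\end{equation}

In Refs.~\cite{Gar,GM} the expectation value of the WDW constraint \cite{DeWitt}
is used to identify $-\Lambda/8\pi G$ with the ZPE per unit volume. We adopt this
identification as a prescription. Our frequencies refer to the Killing time, so
the constraint is weighted with the lapse and the volume is $V_{N}$. For the two
graviton polarizations (\ref{Ug}) of a large Schwarzschild black hole,
Eq.~(\ref{E0}) then gives
\begin{equation}
\frac{\Lambda}{8\pi G}=-\frac{1}{6\pi^{2}}\int_{0}^{\epsilon_{0}}\left[
P_{\infty}^{3}-P^{3}(\epsilon)\right]d\epsilon\,\left[1+o(1)\right].
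\end{equation}
This is negative, because all our frequencies are positive. The positive value of
Ref.~\cite{Gar} is obtained by weighting them with a function $g_{1}$ which
changes sign. As an example, the single rainbow function $h(x)=\min(1,1/x)$ gives
both the area law (\ref{area}) at every temperature and $\Lambda/8\pi
G\simeq-E_{P}^{4}/8\pi^{2}$, with no wall and no subtraction.

\end{document}
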